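\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{Recognition and stability of arboreal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-Gavela, Eliashberg and Nadler proved that a Lagrangian germ built from iterated transverse Liouville cones is determined by a signed rooted tree. We remove the assumption that the germ is built from cones. For an arbitrary germ obtained by gluing smooth Lagrangian orthants according to a rooted tree, we show that four properties are equivalent: being smoothly embedded, satisfying an explicit open condition on jets, being bi-Lipschitz equivalent to a model from a finite polynomial list, and being symplectomorphic to such a model. The list strictly contains the arboreal singularities. In particular, a germ with the Lipschitz type of an arboreal singularity is arboreal, and arboreal singularities survive every small deformation of their pieces which respects the gluing.
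\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Arboreal singularities were introduced by Nadler \cite{N17}, and their signed versions by Starkston \cite{St18} and Eliashberg \cite{E18}. They are the local models for the skeleta of polarized Weinstein manifolds constructed in \cite{AGEN20}. Their uniqueness is due to \'Alvarez-Gavela, Eliashberg and Nadler \cite[Theorem 1.2]{AGEN23}. These authors consider the class $\Arb$ of germs generated from a point by stabilizations, Legendrian lifts and transverse Liouville cones. They prove that a member of $\Arb$ is determined up to symplectomorphism by its dimension and its signed rooted tree.

To apply that theorem one has to know beforehand that the germ is an iterated cone. This asks for a whole tower of Liouville structures adapted to the germ, and there is no evident reason for such a tower to persist when the smooth pieces are perturbed. The goal of this paper is to remove the hypothesis. We keep only the pattern in which the pieces are glued, and we determine exactly when a finite classification applies.

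Let $T$ be a finite tree with a root $\rho$ and $n$ other vertices. We write $s<v$ if $s\neq v$ lies on the path from $\rho$ to $v$. The number of such $s$ is the \emph{depth} $d(v)$, and the largest of them is the \emph{parent} $\hat v$. An \emph{orthant} is a germ of a smooth submanifold with corners diffeomorphic to $(\R^d_{\geq0}\times\R^{m-d},0)$. Its faces of codimension one are its \emph{facets}.

\begin{definition}\label{def:complex}
A \emph{$T$-complex} in a symplectic manifold $(X^{2m},\omega)$ is the germ at a point $o$ of a union $L=\bigcup_{v\in T}L_v$ of Lagrangian orthants centered at $o$. The \emph{piece} $L_v$ has $d(v)$ facets $F_{vs}$, labelled by the vertices $s<v$, and we require:
\begin{enumerate}[(i)]
\item $F_{vs}\subset L_s$;
\item the interior of $L_v$ is disjoint from $L_w$ unless $w\geq v$.
\end{enumerate}
Equivalences of $T$-complexes are required to match pieces and facets with the same labels.
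\end{definition}

Thus $L$ is obtained from the smooth Lagrangian $L_\rho$ by attaching the other pieces one at a time along their boundaries. Let $Z_v\subset L_\rho$ be the intersection of all facets of $L_v$, with $Z_\rho=L_\rho$.

\begin{definition}
A $T$-complex $L$ is called
\begin{itemize}
\item \emph{embedded} if every function on $L$ which is smooth on each piece is the restriction of a smooth function on $X$;
\item \emph{nondegenerate} if
\begin{itemize}
\item[(N1)] for all $s<v$, the pieces $L_s$ and $L_v$ have different $d(v)$-jets at $o$, and
\item[(N2)] $\dim\bigcap_vT_oZ_v=m-n$;
\end{itemize}
\item \emph{stable} if for some $k$, every $T$-complex whose pieces have parametrizations with $k$-jets at $o$ close enough to those of $L$ is symplectomorphic to $L$.
\end{itemize}
\end{definition}

The discrete data in our classification are the following.

\begin{definition}\label{def:dec}
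A \emph{decoration} $\kappa$ of $T$ assigns a sign $\eps_v=\pm1$ to each vertex of depth at least two, and declares some of these vertices \emph{marked}. We require $\eps_v=\eps_{\hat v}$ whenever $v$ and $\hat v$ are both marked.
\end{definition}

In Section \ref{sec:models} we associate to $\kappa$ and to each $m\geq n$ a polynomial \emph{model} $L_\kappa\subset T^*\R^m$. A decoration without marks is a signed rooted tree, and its model is symplectomorphic to the corresponding arboreal singularity of \cite{AGEN23}. We call a $T$-complex \emph{arboreal} if it is symplectomorphic to a model without marks. Lipschitz conditions always refer to the ambient distance.

\begin{theorem}\label{thm:class}
For a $T$-complex $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is embedded;
\item $L$ is nondegenerate;
\item $L$ is bi-Lipschitz equivalent to a model;
\item $L$ is symplectomorphic to a model $L_\kappa$.
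\end{enumerate}
In this case $\kappa$ is unique and $L$ is stable. If $\omega$ and the pieces are real analytic, the symplectomorphism can be chosen analytic. Two models of the same dimension are symplectomorphic as germs of subsets if and only if their decorated rooted trees are isomorphic.
\end{theorem}

The marked models are therefore not arboreal, and they enlarge the class of Lagrangian singularities known from \cite{AGEN23} to have a discrete classification. For a path rooted at one end and $n=2,3,4$ there are $4$, $14$, $50$ models, of which $2$, $4$, $8$ are arboreal.

The arboreal models are singled out by a condition of first order. Call $L$ \emph{branched} if, for all $s<w<v$, the corner $F_{vs}\cap F_{vw}$ lies in $F_{ws}$, and the hypersurfaces $F_{vs}$ and $F_{ws}$ of $L_s$ are tangent along it.

\begin{theorem}\label{thm:arb}
For a $T$-complex $L$ the following are equivalent:
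\begin{enumerate}
\item $L$ is arboreal;
\item $L$ is bi-Lipschitz equivalent to an arboreal complex;
\item {\rm(N2)} holds, and for each $v\neq\rho$ the pieces $L_v$ and $L_{\hat v}$ have the same $(d(v)-1)$-jet but different $d(v)$-jets at $o$;
\item $L$ is branched and embedded;
\item $L$ is branched and stable, and $m\geq n$.
\end{enumerate}
Moreover, if $m\geq n$, every branched complex has a smooth deformation $L^t$ which is arboreal for all small $t\neq0$.
\end{theorem}

Taking a Liouville cone raises each order of contact by one, so the members of $\Arb$ satisfy (3); see Remark \ref{rem:cones}. Hence Theorem \ref{thm:arb} contains the uniqueness theorem of \cite{AGEN23}, which is not used in the proof.

Our normal form also holds parametrically and equivariantly, with the following consequence. Homotopy groups of spaces of germs are defined using smooth families.

\begin{theorem}\label{thm:aut}
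Let $G$ be the group of germs of symplectomorphisms of $(T^*\R^m,0)$ which preserve the subset $L_\kappa$. The inclusion $\Aut(T,\kappa)\times O(m-n)\to G$ is a weak homotopy equivalence. Every smooth action of a compact Lie group by elements of $G$ is conjugate in $G$ to an action through this subgroup.
\end{theorem}

For $m=n$ and no marks, the first assertion is due to \cite{AGEN23}, where it is formulated in Theorem 1.3 for diffeomorphisms of the front.

Section \ref{ss:examples} shows the limits of these results. Bi-Lipschitz cannot be weakened to bi-H\"older. Degenerate complexes have continuous moduli, and so do embedded ones if the gluing does not follow a tree. One question remains open: we do not know whether a stable complex with $m\geq n$ which is not branched must be a model.

We end with a word on the method and on earlier work. We write all pieces as graphs of differentials and extract square roots of their generating functions, one level of the tree at a time. This produces the normalizing coordinates directly. The nested squares in the unmarked models are those of \cite{AGEN23}. Comparing Lagrangians through differences of generating functions is classical; see \cite{GG75}. The fact that every function on a model is affine in the momenta is an instance of Givental's versality condition \cite{Gi90}; see also \cite{He99}. The closest precedent for Theorem \ref{thm:arb} is Starkston's characterization of smoothed arboreal hypersurfaces by tangency and transversality conditions \cite[Section 2.4]{St18}. It concerns fronts, hence Lagrangians which are already conical. The arboreal Darboux--Weinstein theorem of \cite{AGEN20} is complementary to our results: it compares symplectic thickenings of a space already known to be arboreal.

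\section{The models}\label{sec:models}

\subsection{Functions on orthants}

A function on an orthant $Q$ is smooth if it has a smooth extension to a neighborhood. A \emph{defining function} of a facet $F$ is a smooth function $h\geq0$ on $Q$ with $h|_F=0$ and $dh(0)\neq0$. We write $\phi\equiv\psi$ \emph{along} $F$ if $\phi-\psi$ and its differential vanish on $F$, that is, if $\phi-\psi$ is divisible by $h^2$.

\begin{lemma}\label{lem:orthant}
\begin{enumerate}
\item A function which vanishes on several facets is divisible by the product of their defining functions. If it is $\equiv0$ along them, it is divisible by the square of this product.
\item A function on $\p Q$ which is smooth on each facet extends smoothly to $Q$.
\item Suppose $g(0)=\tilde g(0)=0$ and the covector $dg(0)=d\tilde g(0)$ is nonzero on $T_0F$. If $g^2\equiv\tilde g^2$ along $F$, then $g\equiv\tilde g$ along $F$.
\end{enumerate}
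\end{lemma}

\begin{proof}
Use the defining functions as part of a coordinate system. Then (1) is Hadamard's lemma. For (2), go through the facets in turn, each time subtracting the restriction to the facet, extended to be independent of its defining coordinate. For (3), note that $g+\tilde g$ is nonzero on a dense subset of $F$.
\end{proof}

\subsection{Nested squares}

\subsubsection{The construction}

Fix a decoration $\kappa$. Regard the vertices of depth one as unmarked with sign $+1$, and put $\delta_v=\eps_v\eps_{\hat v}$ for $d(v)\geq2$. Use coordinates $x_v$, $v\neq\rho$, and $x'\in\R^{m-n}$ on $\R^m$. Each formula below involves a single path from the root, whose vertices we name by their depths $0<1<\dots<d$.

For $1\leq k\leq d$ put $g_{kk}=x_k$ and $q_{kk}=x_k^2$. For $1\leq j<k$ define, by downward recursion,
\begin{equation}\label{eq:rec}
\begin{aligned}
g_{jk}&=x_j+\delta_{j+1}\,q_{j+1,k}, & q_{jk}&=g_{jk}^2 &&\text{if $j+1$ is unmarked},\\
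g_{jk}&=\delta_{j+1}\,(x_j-q_{j+1,k}),\quad & q_{jk}&=x_j^2-g_{jk}^2\quad &&\text{if $j+1$ is marked}.
\end{aligned}
\end{equation}
Put $f_0=0$, $Q_0=\R^m$ and
\begin{equation}\label{eq:fQ}
f_k=q_{1k},\qquad Q_k=\{g_{1k}\geq0,\dots,g_{kk}\geq0\}.
\end{equation}
Since $dg_{jk}(0)=\pm dx_j$, the set $Q_k$ is an orthant.

\begin{definition}
The \emph{model} $L_\kappa\subset T^*\R^m$ is the union over $v\in T$ of the pieces
\[
L_v=\{(x,p):x\in Q_v,\ p=-df_v(x)\}.
\]
\end{definition}

For example, for the path $0<1<2$ we have $f_1=x_1^2$, and $f_2=(x_1\pm x_2^2)^2$ if $2$ is unmarked. If $2$ is marked, then $f_2=x_1^2-(x_1-x_2^2)^2$, and $L_2$ is tangent at the origin to $L_0$ rather than to $L_1$.

\subsubsection{Partners and levels}

The \emph{partner} $j^*$ of $j\geq1$ is the largest $i<j$ such that $i+1$ is unmarked. Thus $j^*=j-1$ if $j$ is unmarked, and $j^*=(j-1)^*$ if $j$ is marked.

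The recursion expresses $f_k$ and the $g_{ik}$ with $i<j$ through $x_1,\dots,x_{j-1}$ and $q_{jk}$, by formulas independent of $k$. Write $f_k=\Phi_j(x,q_{jk})$. We will use three rules.
\begin{itemize}
\item[(R1)] Substituting $q_{jk}=x_j^2$ turns $f_k$ into $f_j$, and $g_{ik}$ into $g_{ij}$ for $i<j$.
\item[(R2)] Substituting $q_{jk}=0$ turns $f_k$ into $f_{j^*}$, and $g_{ik}$ into $g_{ij^*}$ for $i\leq j^*$.
\item[(R3)] $\p\Phi_j/\p q_{jk}=2^{j-1}\eps_j\,g_{1k}\cdots g_{j-1,k}$.
\end{itemize}
The first is clear. For the second, note that $q_{i+1,k}=0$ gives $q_{ik}=0$ if $i+1$ is marked, and gives $g_{ik}=x_i$, $q_{ik}=x_i^2$ otherwise. The third holds because $\p q_{ik}/\p q_{i+1,k}=2\delta_{i+1}g_{ik}$ in both lines of \eqref{eq:rec}.

We say that the facet $\{g_{jk}=0\}$ of $Q_k$ has \emph{level} $j$. We label it $j$ if $j<k$ and $j+1$ is marked, and $j^*$ otherwise. Each label $s<k$ occurs exactly once.

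\subsubsection{Orders of contact}

It is useful to let the last step degenerate. Let $h$ and $\lambda$ be smooth germs such that $h(0)=0$ and $dx_1,\dots,dx_{d-1},dh$ are independent at $0$. Define $f_d$ and $Q_d$ by \eqref{eq:rec} and \eqref{eq:fQ}, starting from
\begin{equation}\label{eq:last}
g_{dd}=h,\qquad q_{dd}=\lambda h^2.
\end{equation}
The model is the case $h=x_d$, $\lambda=1$. Abbreviate $g_j=g_{jd}$.

\begin{lemma}\label{lem:contact}
Let $s$ be the label of the facet of $Q_d$ of level $j$. Then
\[
f_d-f_s=c_j\,g_j^2\,\Theta_j,\qquad c_j=\pm2^{j-1}\ \text{ for }j<d,\qquad c_d=2^{d-1}\eps_d\lambda,
\]
where $\Theta_j-g_1\cdots g_{j-1}$ vanishes on that facet and is $O(|x|^j)$. Consequently $L_d$ and $L_s$ have the same $(j-1)$-jet at $0$. Their $j$-jets differ, except when $j=d$ and $\lambda(0)=0$.
\end{lemma}

\begin{proof}
By (R1) and (R2) we have $f_s=\Phi_j(x,q)$, where $q$ is $x_j^2$ or $0$. The difference $q_{jd}-q$ is $\pm g_j^2$ for $j<d$, and $\lambda g_d^2$ for $j=d$. Integrate (R3) from $q$ to $q_{jd}$. On this interval each factor in (R3) varies by $O(g_j^2)$.
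\end{proof}

\subsection{Properties of the models}

\begin{prop}\label{prop:model}
The model $L_\kappa$ is an embedded and nondegenerate $T$-complex. It is branched if and only if no vertex is marked.
\end{prop}

\begin{proof}
By Lemma \ref{lem:contact}, $f_k\equiv f_s$ along the facet of $Q_k$ labelled $s$. For (i) it remains to see that this facet lies in $Q_s$. For a facet of level $j$ and label $j^*$ this is (R2). For one of level $j$ and label $j$, rule (R1) gives all the inequalities except $x_j\geq0$, and on the facet $x_j=q_{j+1,k}$ with $j+1$ marked.

So we must show that $q_{ik}\geq0$ on $Q_k$ whenever $i$ is marked. If $i=k$ or $i+1$ is unmarked, $q_{ik}$ is a square. Otherwise $\delta_{i+1}=1$ by Definition \ref{def:dec}, and $q_{i+1,k}\geq0$ by downward induction. Then $0\leq g_{ik}\leq x_i$, so $q_{ik}\geq0$.

The function $f_w$ does not involve $x_v$ unless $w\geq v$. Together with (R3) this gives, for $v$ of depth $d\geq1$,
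\begin{equation}\label{eq:pv}
p_v|_{L_w}=0\quad\text{unless }w\geq v,\qquad p_v|_{L_v}=-2^d\eps_v\,g_1\cdots g_d.
\end{equation}
This proves (ii). Now take a function on $L_\kappa$ which is smooth on each piece, and list the vertices so that each comes after its parent. Subtract a function of $x$ so that the remainder vanishes on $L_\rho$. If it vanishes on the pieces preceding $L_v$, then it vanishes on $\p L_v$. By \eqref{eq:pv} and Lemma \ref{lem:orthant}(1) it then equals $c_v(x)p_v$ on $L_v$, and we subtract this as well. Thus every such function has the form $c(x)+\sum c_v(x)p_v$, and $L_\kappa$ is embedded.

Condition (N1) follows from Lemma \ref{lem:contact}, and (N2) from
\begin{equation}\label{eq:Z}
Z_v=\{p=0,\ x_u=0\text{ for }\rho<u\leq v\}.
\end{equation}

If there are no marks and $s<w<k$, then $F_{kw}$ has level $w+1$, and $g_{s+1,k}\equiv g_{s+1,w}$ along it by (R2). So $L_\kappa$ is branched. If $k$ is marked and $s=k^*=(k-1)^*$, then $F_{ks}$ and $F_{k-1,s}$ are cut out by $x_k$ and $x_{k-1}$, so they are not tangent.
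\end{proof}

\begin{lemma}\label{lem:inv}
A germ of a symplectomorphism at $0$ which takes one model to another, as subsets, takes pieces to pieces and induces an isomorphism of the decorated rooted trees.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of all faces of codimension two of the pieces and of the sets $\p L_v\cap\p L_w$, $v\neq w$. If $w\not\geq v$, the polynomials defining the facets of $Q_v$ are of the form $\pm x_j$ plus terms free of $x_j$, and they all involve $x_v$. Those defining the facets of $Q_w$ do not involve $x_v$. Hence no polynomial of the second kind vanishes identically on a facet of $Q_v$, and $\dim\Sigma\leq m-2$.

Near a point outside $\Sigma$, the model is either the interior of one piece, or the interior of a piece $L_s$ with a half-space of a piece $L_v$ attached. In the second case $L_s$ and $L_v$ are not tangent, by \eqref{eq:pv}. In both cases an $m$-dimensional submanifold without boundary which lies in the model and passes through the point is locally contained in the interior of one piece. Removing $\Sigma$ from a connected such submanifold leaves it connected and dense, so it lies in a single piece.

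Applying this to the images of the interiors of the pieces, under the map and under its inverse, shows that pieces go to pieces. The order on the vertices is preserved, because $s<v$ exactly when $s\neq v$ and $L_s$ contains a facet of $L_v$.

Let $d=d(v)\geq2$. By Lemma \ref{lem:contact}, $v^*$ is the only $s<v$ such that $L_s$ has the same $(d-1)$-jet as $L_v$. This determines the marks. Let $\Pi$ be the common tangent plane of $L_v$ and $L_{v^*}$. The difference of their $d$-jets is an invariantly defined homogeneous map from $\Pi$ to $T_0X/\Pi$, and $\omega$ identifies the latter space with $\Pi^*$. This map is minus the differential of the leading term of $f_v-f_{v^*}$. So the leading term is a symplectic invariant. By Lemma \ref{lem:contact}, its sign on the interior of the tangent cone of $L_v$ is $\eps_v$.
\end{proof}

\begin{remark}
Suppose there are no marks. For each vertex $b$ of depth one, apply the linear symplectomorphism $(x_b,p_b)\mapsto(-x_b-p_b/2,-p_b)$. On $L_k$ we have $p=-2g_{1k}\,dg_{1k}$. So $L_1$ becomes the positive conormal of $\{x_1=0\}$, and for $k\geq2$ the piece $L_k$ becomes the positive conormal of
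\[
\{x_1=\eps_2g_{2k}^2,\ g_{2k}\geq0,\dots,g_{kk}\geq0\}.
\]
After the substitutions $x_j\mapsto-\eps_jx_j$ for $j\geq2$, these hypersurfaces form the arboreal front of \cite[Section 2]{AGEN23}, times $\R^{m-n}$. The sign of the edge $[\hat v,v]$ there is $\eps_v$.
\end{remark}

\subsection{Germs outside the list}\label{ss:examples}

In the first two examples $T$ is the path $0<1<2$, $m=2$ and $f_0=0$.

\begin{example}
For $k\geq2$ take $f_1=x_1^2$ over $\{x_1\geq0\}$, and $f_2=(x_1+x_2^k)^2$ over $\{x_1+x_2^k\geq0,\ x_2\geq0\}$. These are branched complexes whose pieces meet exactly along facets. The substitution $x_2\mapsto\mathrm{sgn}(x_2)|x_2|^{k/2}$ gives a semialgebraic, hence bi-H\"older, equivalence with the arboreal case $k=2$. Different values of $k$ are distinguished by the order of contact of $L_1$ and $L_2$.
\end{example}

\begin{example}
For $\mu>1$ take $f_1=(a+b)^2(a+\mu b)$ over $\{a+b\geq0\}$, and $f_2=a^2(a+(2+\mu)b)$ over $\{a,b\geq0\}$. Since $f_1-f_2=b^2((1+2\mu)a+\mu b)$, this is a $T$-complex. All three pieces are tangent at $0$, so the cubic forms are symplectic invariants, as in the proof of Lemma \ref{lem:inv}. Hence so is the cross-ratio of the lines $a=0$, $b=0$, $a+b=0$ and $a+\mu b=0$, which determines $\mu$.

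The three facets have distinct tangent lines at $0$. This is an open condition, and it fails for every model. So the last assertion of Theorem \ref{thm:arb} is false for general complexes, even if marks are allowed.
\end{example}

\begin{example}
In $T^*\R^3$, near a point $(0,0,z_0)$ with $z_0>1$, attach to the zero section in turn:
\begin{itemize}
\item the positive conormals of $\{x=0\}$ and of $\{y=0\}$;
\item the orthant $\{x=y=p_z=0,\ p_x,p_y\geq0\}$;
\item the positive conormals of $\{x+y=0,\ x\geq0\}$ and of $\{x+zy=0,\ x\geq0\}$.
\end{itemize}
The functions $p_x$, $p_y$, $p_xp_y$, $xp_x$, $p_z$ play the role of \eqref{eq:pv}, so every piecewise smooth function on the union extends. But the gluing does not follow a tree, and the cross-ratio of the four tangent planes in the zero section is a modulus.
\end{example}

\section{The classification theorem}

\subsection{The normal form}

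A Darboux chart $(X,o)\cong(T^*\R^m,0)$ is \emph{adapted} to a $T$-complex if $L_\rho$ is the zero section and each $T_oL_v$ has the form $\{p=-Hx\}$ with $H$ positive semidefinite. Adapted charts exist. Start with a chart in which $L_\rho$ is the zero section, and apply shears $x\mapsto x-Cp$ with $C\in\R$. A generic shear makes all the tangent planes graphical. A further shear replaces $H$ by $H(1+CH)^{-1}$, which is positive semidefinite for large $C$.

In an adapted chart, $L_v$ is the graph of $-df_v$ over an orthant $Q_v\subset\R^m$, where $f_v(0)=0$. We use the same letters for facets and for their projections. Condition (i) says that
\begin{equation}\label{eq:glue}
F_{vs}\subset Q_s\qquad\text{and}\qquad f_v\equiv f_s\ \text{ along }F_{vs},
\end{equation}
for any smooth extension of $f_s$. Let (N1$'$) denote the condition on $L_v$ and $L_{\hat v}$ in Theorem \ref{thm:arb}(3).

\begin{theorem}\label{thm:nf}
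Let $L$ be a $T$-complex in an adapted chart. Assume one of the following:
\begin{enumerate}[(a)]
\item $L$ satisfies {\rm(N2)} and one of {\rm(N1)}, {\rm(N1$'$)};
\item $L$ is embedded;
\item $L$ is bi-Lipschitz equivalent to a model $L_{\kappa'}$.
\end{enumerate}
Then there are a decoration $\kappa$ and coordinates $(x_v,x')$ on $(\R^m,0)$ in which the orthants $Q_v$, their labels and the functions $f_v|_{Q_v}$ are those of $L_\kappa$. In case {\rm(c)}, $\kappa$ and $\kappa'$ have the same marks. In case {\rm(a)}, condition {\rm(ii)} of Definition \ref{def:complex} need not be assumed.
\end{theorem}

The proof occupies Sections \ref{ss:attach} and \ref{ss:end}. We first derive the results of the introduction.

Observe that $Z_v$ is a manifold without boundary contained in $L_{\hat v}$. So $T_oZ_v$ is a linear subspace of the tangent cone of $L_{\hat v}$, and therefore
\begin{equation}\label{eq:hyper}
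T_oZ_v\ \text{ is a hyperplane in }\ T_oZ_{\hat v}.
\end{equation}
Thus $\dim\bigcap_vT_oZ_v\geq m-n$ for every complex. Moreover, (N2) passes to all subtrees containing the root.

\begin{cor}\label{cor:stable}
A nondegenerate complex is stable. One can take $k$ to be the maximal depth of $T$, or $k=1$ if $T$ is a point.
\end{cor}

\begin{proof}
Condition (N1) is open. So is (N2), since it says that the dimension is as small as possible. By Theorem \ref{thm:nf}, all nearby complexes are therefore models. Having different $(d(v)-1)$-jets is an open condition, so the partners do not change. The signs are those of nonzero leading terms, as in the proof of Lemma \ref{lem:inv}, so they do not change either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A change of coordinates on $\R^m$ lifts to a symplectomorphism of $T^*\R^m$. So each of (1), (2), (3) implies (4) by Theorem \ref{thm:nf}. Conversely, (4) implies (3) trivially, and implies (1) and (2) by Proposition \ref{prop:model}. An isomorphism of decorated trees acts on the models by permuting coordinates. The remaining assertions follow from Lemma \ref{lem:inv}, Corollary \ref{cor:stable} and Theorem \ref{thm:param}(2) below.
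\end{proof}

\begin{remark}\label{rem:cones}
The members of $\Arb$ satisfy (i), (N1$'$) and (N2). These conditions are preserved by diffeomorphisms, by stabilization, and by passing between a Legendrian and its Lagrangian projection. For cones, write the front of such a Legendrian as $\bigcup_v\{z=f_v(x),\ x\in Q_v\}$ with $df_v(0)=0$. Let $t$ be the momentum dual to $z$. In the Darboux coordinates $(t,x;-z,p)$, the cone is the union of the graphs of $-d(tf_v)$ over $\R_{\geq0}\times Q_v$.

So each piece gains one facet, which lies in the zero section, and each order of contact goes up by one. The cone over the root piece is not tangent to the zero section. For a union of several cones, the transversality of the fronts gives (N2). Finally, $\eps_v$ records on which side of the front of $\hat v$ the front of $v$ lies. Thus Theorem \ref{thm:nf}(a) recovers \cite[Theorem 1.2]{AGEN23}.
\end{remark}

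\subsection{Branched complexes}

\begin{prop}\label{prop:dense}
Let $L$ be branched and $m\geq n$. There is a smooth family $L^t$ with $L^0=L$ such that $L^t$ is arboreal for all small $t\neq0$.
\end{prop}

\begin{proof}
We parametrize branched complexes by functions subject to no equations. Suppose we are given smooth germs $c_{aw}$ on $\R^m$ for all pairs of vertices $a\leq w$, with $c_{\rho\rho}=0$ and $c_{aa}(0)=0$. For $a\leq v$ define, by downward recursion on $a$,
\begin{equation}\label{eq:free}
h_{av}=\sum_{a\leq w\leq v}c_{aw}\prod_{a<b\leq w}h_{bv}^2.
\end{equation}
Then $dh_{av}(0)=dc_{aa}(0)$. For $w<v$ let $w^+$ be the child of $w$ on the path to $v$. Downward induction on $a$ shows that
\begin{equation}\label{eq:cong}
h_{av}-h_{aw}\ \text{ is divisible by }\ h_{w^+v}^2\qquad(a\leq w<v).
\end{equation}
Indeed, the terms of \eqref{eq:free} with index beyond $w$ contain this factor, and in the other terms we may replace $h_{bv}$ by $h_{bw}$.

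\emph{Step 1.} Work in an adapted chart. We choose the $c_{aw}$ so that $f_v=h_{\rho v}$ on $Q_v$, and so that $h_{av}$ is a defining function of $F_{v\hat a}$ for $\rho<a\leq v$. We use induction on $v$ and, for fixed $v\neq\rho$, downward induction on $a$.

Let $c_{vv}$ extend a defining function of $F_{v\hat v}$. For $a<v$ write $h_{av}=\tilde h+c_{av}\Pi$, where $\Pi=\prod_{a<b\leq v}h_{bv}^2$ and only $c_{av}$ remains to be chosen. By \eqref{eq:cong}, $\tilde h\equiv h_{aw}$ along $F_{vw}$ for $a\leq w<v$.

If $a=\rho$, then $f_v-\tilde h\equiv0$ along every facet, by \eqref{eq:glue}. So $f_v-\tilde h$ is divisible by $\Pi$, and we take for $c_{\rho v}$ an extension of the quotient.

If $a\neq\rho$, the branching condition says that the restriction of $h_{aw}$ to $F_{v\hat a}$ is $\equiv0$ along $F_{v\hat a}\cap F_{vw}$. So $\tilde h|_{F_{v\hat a}}$ is divisible by $\Pi$, and we can choose $c_{av}$ so that $h_{av}$ vanishes on $F_{v\hat a}$. The differential of $h_{av}$ at $0$ is $dc_{aa}(0)\neq0$. On $F_{v\hat v}\subset Q_{\hat v}$ we have $h_{av}=h_{a\hat v}\geq0$. Hence $h_{av}$ is a defining function.

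\emph{Step 2.} Choose independent linear functions $\ell_b$, $b\neq\rho$. Replace $c_{bb}$ by $c_{bb}+t\ell_b$, and $c_{\hat bb}$ by $c_{\hat bb}+t$. Define $L^t$ by $f_v=h_{\rho v}$ and $Q_v=\{h_{av}\geq0:\rho<a\leq v\}$. Condition (i) holds by \eqref{eq:cong}. For small $t\neq0$ all the covectors $dc_{bb}(0)$ are independent, which gives (N2), and all the numbers $c_{\hat bb}(0)$ are nonzero.

It remains to check (N1$'$). For arbitrary functions $\gamma_w$, let $S_{av}$ be the sum \eqref{eq:free} with coefficients $\gamma_w$ in place of $c_{aw}$. We claim that for $a\leq\hat v$ the difference $S_{av}-S_{a\hat v}$ vanishes at $0$ to order at least $d(v)-d(a)+1$, with equality if $\gamma_{a^+}(0)\neq0$. For $a=\hat v$ the difference is $\gamma_vc_{vv}^2$. For $a<\hat v$ and $b=a^+$ it is
\[
(h_{bv}-h_{b\hat v})(h_{bv}+h_{b\hat v})S_{bv}+h_{b\hat v}^2(S_{bv}-S_{b\hat v}).
\]
By downward induction, the first factor has order exactly $d(v)-d(a)$, and the second summand has order at least $d(v)-d(a)+2$. The second factor has order one, and $S_{bv}(0)=\gamma_b(0)$. This proves the claim.

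In particular $f_v-f_{\hat v}$ has order exactly $d(v)+1$, which is (N1$'$). By Theorem \ref{thm:nf}(a), $L^t$ is a model. By Lemma \ref{lem:contact} each partner is the parent, so there are no marks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arb}]
The equivalence of (1) and (2) follows from Theorem \ref{thm:nf}(c), and that of (1) and (3) from Theorem \ref{thm:nf}(a) and Lemma \ref{lem:contact}. Theorem \ref{thm:class} and Proposition \ref{prop:model} show that (1) is equivalent to (4) and implies (5). Under (5), the complex $L$ is symplectomorphic to the complex $L^t$ of Proposition \ref{prop:dense} for small $t\neq0$, so (1) holds. The last assertion is Proposition \ref{prop:dense}.
\end{proof}

\subsection{Parametric version}

\begin{theorem}\label{thm:param}
The functions $x_v$ in Theorem \ref{thm:nf} can be chosen as follows.
\begin{enumerate}
\item For a smooth family of nondegenerate complexes over a compact manifold, all adapted to the same chart, they depend smoothly on the parameter.
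\item If the pieces are analytic, they are analytic.
\item If a compact group acts linearly on $\R^m$, and its cotangent lift permutes the pieces by automorphisms of $T$, then $x_{\gamma v}\circ\gamma=x_v$ for all its elements $\gamma$.
\end{enumerate}
\end{theorem}

This will be proved along with Theorem \ref{thm:nf}.

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Write $L=L_\kappa$. By Lemma \ref{lem:inv}, an element of $G$ induces an automorphism of $(T,\kappa)$. In particular it preserves the zero section and $Z=\bigcap Z_v=0\times\R^{m-n}$. Taking its derivative along $Z$, we obtain a homomorphism from $G$ to $\Gamma=\Aut(T,\kappa)\times GL(m-n)$ which is left inverse to the inclusion of $\Gamma$. For the first assertion it therefore suffices to deform into $\Gamma$ any smooth family $\phi_y\in G$ parametrized by a sphere.

\emph{Step 1: deformation to cotangent lifts.} Let $\mu_t(x,p)=(x,tp)$ and $\psi_{y,t}=\mu_t^{-1}\phi_y\mu_t$. These symplectomorphisms extend smoothly to $t=0$, where they become the cotangent lifts of $\phi_y|_{\R^m}$.

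We claim that the standard chart is adapted to $\psi_{y,t}(L)$ for $0\leq t\leq1$. The derivative of $\psi_{y,t}$ at $0$ is a shear $x\mapsto x+tAp$, with $A$ symmetric, followed by a linear cotangent lift. The Hessian at $0$ of each $f_v$ is either $0$ or $2\,dx_b^2$, where $b$ has depth one. The shear divides the latter by $1-2tA_{bb}$. This number is positive for $t=1$, since $\phi_y$ permutes the pieces. Hence it is positive for $0\leq t\leq1$, which proves the claim.

Apply Theorem \ref{thm:param}(1) to this family. Since $\psi_{y,t}(Z)=Z$, we may keep the coordinates $x'$. We obtain a smooth family of cotangent lifts $\theta_{y,t}$ taking $\psi_{y,t}(L)$ to $L$. Then $\theta_{y,1}^{-1}\theta_{y,t}\psi_{y,t}$ is a homotopy in $G$ from a family of cotangent lifts to $\phi_y$.

\emph{Step 2: deformation to linear maps.} Suppose the lift of a diffeomorphism $\chi$ lies in $G$ and induces $\pi\in\Aut(T,\kappa)$. Then $f_{\pi v}\circ\chi=f_v$ on $Q_v$, hence as Taylor series at $0$. Extract square roots successively in \eqref{eq:rec}, the signs being fixed by positivity on $Q_v$. By induction on the depth, we find that $x_{\pi v}\circ\chi=x_v$ as Taylor series.

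Let $D$ be the maximal depth. Let $\tau_t$ multiply $x_v$ by $t^{w(v)}$, where $w(v)=2^{D+1-d(v)}\geq2$, and multiply $x'$ by $t$. For $t>0$ this map preserves each $Q_v$ and multiplies all the $f_v$ by the same constant. So the lift of $\tau_t^{-1}\chi\tau_t$ lies in $G$. This path extends smoothly to $t=0$, with limit in $\Gamma$, and it depends smoothly on $\chi$. The first assertion follows.

Now let a compact Lie group act by elements of $G$. By Bochner's theorem and the equivariant Darboux--Weinstein theorem, there is a chart in which $L_\rho$ is the zero section and the group acts by cotangent lifts of orthogonal maps. The shears $x\mapsto x-Cp$ commute with this action, so we may assume the chart is adapted. Choose the $x_v$ by Theorem \ref{thm:param}(3), and let $x'$ be the orthogonal projection to $\bigcap_v\ker dx_v(0)$. In these coordinates $L$ is again $L_\kappa$, and the group acts through $\Aut(T,\kappa)\times O(m-n)$.
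\end{proof}

\subsection{Attaching one piece}\label{ss:attach}

Let $T'\subset T$ be a subtree containing the root. We say that $L$ is \emph{normalized over $T'$} if there are a decoration of $T'$ and functions $x_u$, $u\in T'\setminus\rho$, which vanish at $0$ and have independent differentials there, such that the $Q_u$, their labels and the $f_u|_{Q_u}$ for $u\in T'$ are given by \eqref{eq:rec} and \eqref{eq:fQ}. We then extend each $f_u$ by these formulas.

The key point is that the next piece, however it is attached, has the form \eqref{eq:last}. Only \eqref{eq:glue} is needed for this.

\begin{prop}\label{prop:attach}
Suppose $L$ is normalized over $T'$, and let $v\notin T'$ have its parent in $T'$. Name the path to $v$ as $0<\dots<d=v$. Then one can give $v$ a mark and a sign (if $d\geq2$), and find functions $h$ and $\lambda$ on $Q_v$ with $\lambda(0)\geq0$, such that:
\begin{enumerate}
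\item $f_v$ is given by \eqref{eq:rec}, \eqref{eq:fQ} and \eqref{eq:last};
\item the $g_{jd}$ are defining functions of the facets of $Q_v$, with the same labels as in the model.
\end{enumerate}
If $\lambda(0)>0$, the mark and the sign of $v$ satisfy the requirement of Definition \ref{def:dec}.
\end{prop}

\begin{proof}
Write $F_s=F_{vs}$. We construct functions $\psi_1,\dots,\psi_d$ on $Q_v$, which will be the $q_{jd}$, such that
\begin{equation}\label{eq:ind}
\psi_j\equiv0\ \text{ along }F_{j^*},\qquad \psi_j\equiv q_{jk}\ \text{ along }F_k\quad(j\leq k<d).
\end{equation}
By \eqref{eq:glue} we can start with $\psi_1=f_v$.

\emph{Taking a square root.} Suppose $\psi_j$ has been constructed and $j<d$. Let $a$ and $b$ be defining functions of $F_{j^*}$ and $F_j$. By \eqref{eq:ind} we have $\psi_j=\alpha a^2$ and $\psi_j-x_j^2=\beta b^2$. Comparing quadratic terms at $0$ gives
\[
dx_j^2=\alpha(0)\,da^2-\beta(0)\,db^2.
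\]
The left side has rank one, and $da$, $db$ are independent. So exactly one of $\alpha(0)$, $\beta(0)$ vanishes, and there are two cases.
\begin{itemize}
\item[(U)] $\beta(0)=0$. Then $\psi_j=g^2$, where $g=\pm\sqrt\alpha\,a$ cuts out $F_{j^*}$.
\item[(M)] $\alpha(0)=0$. Then $\psi_j=x_j^2-g^2$, where $g=\pm\sqrt{-\beta}\,b$ cuts out $F_j$.
\end{itemize}
In both cases $g$ is smooth, and we fix its sign by $dg(0)=dx_j(0)$. The facet $\{g=0\}$ is the only one tangent to $\{x_j=0\}$ at $0$.

If $j+1=d$, we declare $d$ marked in case (M) and unmarked in case (U). If $j+1<d$, then case (M) occurs exactly when $j+1$ is marked. Otherwise the quadratic terms of $\psi_j$ and $q_{j,j+1}$ would differ by $\pm x_j^2$. By \eqref{eq:ind}, this would make $F_{j+1}$ tangent to $\{x_j=0\}$ as well, which is impossible.

\emph{Passing to the next level.} Put
\[
\psi_{j+1}=\delta_{j+1}(g-x_j)\ \text{ in case (U)},\qquad \psi_{j+1}=x_j-g\ \text{ in case (M)}.
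\]
For $j+1=d$, the sign $\delta_d$ will be chosen below. Of the two facets $F_{j^*}$ and $F_j$, the one not cut out by $g$ is $F_{(j+1)^*}$. Along it $g^2\equiv x_j^2$, so Lemma \ref{lem:orthant}(3) gives $\psi_{j+1}\equiv0$. For $j<k<d$ we have $g^2\equiv g_{jk}^2$ along $F_k$. The same lemma gives $g\equiv x_j+\delta_{j+1}q_{j+1,k}$ in case (U), and $g\equiv x_j-q_{j+1,k}$ in case (M). In both cases $\psi_{j+1}\equiv q_{j+1,k}$ along $F_k$. This proves \eqref{eq:ind} for $j+1$.

At the end we get $\psi_d=\lambda h^2$, where $h$ is a defining function of $F_{d^*}$. With $q_{jd}=\psi_j$ the recursion \eqref{eq:rec} holds, and each $g_{jd}$ cuts out the facet with the required label.

\emph{Signs.} If $d=1$, then $\lambda(0)\geq0$ because the chart is adapted, and we are done. Let $d\geq2$. If $d$ is unmarked, choose $\delta_d$ so that $\lambda(0)\geq0$. If $d$ is marked, choose $\delta_d$ so that $g_{d-1,d}\geq0$ on $Q_v$. In this case $\lambda h^2=x_{d-1}$ on $F_{d-1}$, and $x_{d-1}\geq0$ there because $F_{d-1}\subset Q_{d-1}$. So again $\lambda(0)\geq0$.

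Now let $j\leq d-2$, or let $j=d-1$ with $d$ unmarked. Then $g_{jd}$ cuts out a facet other than $F_{d-1}$, and $dg_{jd}(0)=dg_{j,d-1}(0)$. This covector is nonnegative on the tangent cone of $F_{d-1}\subset Q_{d-1}$, and is not identically zero there. Hence $g_{jd}\geq0$ on $Q_v$. This proves (1) and (2).

Finally, suppose that $\lambda(0)>0$, that $d$ and $d-1$ are both marked, and that $\delta_d=-1$. On $F_{d-2}=\{g_{d-2,d}=0\}$ we have
\[
x_{d-2}=q_{d-1,d}=\lambda h^2(2x_{d-1}-\lambda h^2),\qquad x_{d-1}=\lambda h^2-g_{d-1,d}.
\]
At a point of this facet near $0$ where $g_{d-1,d}=h>0$, we get $x_{d-1}<0$ and hence $x_{d-2}<0$. This contradicts $F_{d-2}\subset Q_{d-2}$.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
The complex is normalized over $\{\rho\}$. Suppose it is normalized over $T'$, and apply Proposition \ref{prop:attach} to a new vertex $v$. It suffices to prove that
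\begin{equation}\label{eq:goal}
\lambda(0)\neq0\qquad\text{and}\qquad dh(0)\notin\mathrm{Span}\{dx_u(0):u\in T'\setminus\rho\}.
\end{equation}
Indeed, any smooth extension $x_v$ of $\sqrt\lambda\,h$ then normalizes $L$ over $T'\cup\{v\}$. Once $T'=T$, we complete the $x_v$ to a coordinate system.

\emph{Case} (a). By Lemma \ref{lem:contact}, if $\lambda(0)=0$ then $L_v$ and $L_{v^*}$ have the same $d$-jet, while every other $L_s$ with $s<v$ has a different $(d-1)$-jet from $L_v$. This contradicts both (N1) and (N1$'$). Next, $T_0Z_v$ is defined by $dx_1=\dots=dx_{d-1}=dh=0$. So the second half of \eqref{eq:goal} is (N2) for the subtree $T'\cup\{v\}$, which holds by \eqref{eq:hyper}.

\emph{Case} (b). Consider the function equal to $0$ on the pieces indexed by $T'$ and to $g_1\cdots g_{d-1}h$ on $L_v$. Add the remaining pieces one at a time, each after its parent. By (i) and (ii), each meets the preceding ones exactly in its boundary. So by Lemma \ref{lem:orthant}(2) the function extends to one which is smooth on every piece. Since $L$ is embedded, it is the restriction of a smooth function $P(x,p)$.

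Let $s=v^*$. The function $P(x,-df_s)$ vanishes with its differential on $Q_s\supset F_{vs}$. Differentiate $P(x,-df_v)-P(x,-df_s)$ at a point of $F_{vs}$, and use Lemma \ref{lem:contact}:
\[
g_1\cdots g_{d-1}\,dh=-\Hess(f_v-f_s)(\p_pP,\cdot)=-2^d\eps_v\,\lambda\,g_1\cdots g_{d-1}\,dh(\p_pP)\,dh.
\]
The product $g_1\cdots g_{d-1}$ is nonzero on a dense subset of the facet, so we can cancel it. With $\xi=\p_pP(0)\in\R^m$ we obtain
\[
\lambda(0)\,dh(\xi)\neq0.
\]
Repeat the computation with any $u\in T'\setminus\rho$ in place of $v$. Now the left side is zero, and we obtain $dx_u(\xi)=0$. Together these prove \eqref{eq:goal}.

\emph{Case} (c). We first prove (N2), which gives the second half of \eqref{eq:goal} as in case (a). Put $Z=\bigcap_uZ_u\subset L_\rho=\R^m$. By \eqref{eq:Z}, the corresponding sets of the model are linear subspaces whose intersection has dimension $m-n$. The bi-Lipschitz equivalence therefore gives two facts:
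\begin{itemize}
\item $\dist(x,Z)\leq C\max_u\dist(x,Z_u)$ for $x$ near $0$;
\item an $r^2$-separated subset of $Z$ in the ball of radius $2r$ has $O(r^{n-m})$ points.
\end{itemize}
Let $V=\bigcap_uT_0Z_u$. A point of $V$ of norm at most $r$ is within $O(r^2)$ of each $Z_u$, hence of $Z$. For any fixed $K$, the $r$-ball of $V$ contains at least a constant times $r^{-\dim V}$ points which are $Kr^2$-separated. Taking $K$ large and $r\to0$, we get $\dim V\leq m-n$.

Now fix a vector $e$ in the interior of the tangent cone of $Q_v$, and let $z_r\in L_v$ be the point over $re$. Let $s=v^*$. By (R2), $re\in Q_s$ for small $r>0$. So Lemma \ref{lem:contact} gives
\[
\dist(z_r,L_s)=O(r^d),\qquad\text{and}\qquad\dist(z_r,L_s)=O(r^{d+1})\ \text{ if }\lambda(0)=0.
\]
Use primes for the data of $L_{\kappa'}$. The image $z_r'\in L_v'$ of $z_r$ has distance comparable to $r$ from the origin and from each facet of $L'_v$. Hence its coordinates $x_1,\dots,x_d$ are all comparable to $r$ in absolute value.

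Let $j\leq d$ be the level of $F'_{vs}$. By Lemma \ref{lem:contact}, the leading term of $f'_v-f'_s$ is a nonzero multiple of $x_1\cdots x_{j-1}x_j^2$. So $|d(f'_v-f'_s)|\geq cr^j$ at the projection of $z'_r$, for some $c>0$. Since $L'_s$ lies in the graph of a Lipschitz map, $\dist(z_r',L'_s)\geq c'r^j$ for some $c'>0$. Comparing with the upper bounds, we conclude that $j=d$ and $\lambda(0)\neq0$. This proves \eqref{eq:goal}. It also shows that $v$ has the same partner, hence the same mark, for $\kappa$ and $\kappa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
On $Q_v$, the function $x_v=\sqrt{q_{dd}}$ is uniquely determined by $f_v$ and by the functions $x_s$, $s<v$. It is obtained from them by algebraic operations, division by defining functions, and square roots of positive functions. These operations preserve smooth dependence on parameters, as well as analyticity. The alternative between (U) and (M) is locally constant in a family.

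The only choice is the extension of $x_v$ beyond $Q_v$, and the extensions form a convex set. For (1), choose them locally in the parameter and patch with a partition of unity, one vertex at a time. For (2), take the analytic continuation. For (3), proceed by depth, and replace each extension $x_v$ by the average of $x_{\gamma v}\circ\gamma$ over the group.
\end{proof}

\end{document}
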